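\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\none}{\textsf{none}}
\newcommand{\first}{\textsf{first}}
\newcommand{\last}{\textsf{last}}

\title{When Does First-Fit Fail?\\ Unavoidable Induced Subgraphs for the Grundy Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Grundy number of a graph is the largest number of colors that first-fit coloring uses on it, over all orders of the vertices. The question of which graph classes keep this number small has been studied since the 1980s, largely one class at a time. We answer it for all hereditary classes. We describe three explicit kinds of layered graphs, called path, cycle and spiral patterns, and prove that a hereditary class has unbounded Grundy number if and only if it contains such a pattern.

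We derive two consequences. First, every graph of large Grundy number has a large clique or a triangle-free $3$-colorable induced subgraph of large Grundy number. Second, there is an algorithm that takes any finite set of forbidden induced subgraphs and decides whether first-fit is bounded on the resulting class, and whether it is bounded by a function of the clique number. We also show that four classes account for all failures of last-fit coloring, whereas no finite list of classes does so for first-fit.
\end{abstract}

\section{Introduction}

The \emph{first-fit} algorithm colors the vertices of a graph $G$ in a given order, each with the least positive integer not yet used on a neighbor. The number of colors it uses on the worst order is the \emph{Grundy number} $\Gamma(G)$. The \emph{last-fit} algorithm instead reuses the largest available color, and opens a new color only when it must. Its worst case is the \emph{partial Grundy number} $\partial\Gamma(G)$~\cite{EHLP}. Both numbers can be arbitrarily large on trees.

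Much is known about computing them. A graph has $\Gamma\ge k$ exactly when some induced subgraph on at most $2^{k-1}$ vertices does~\cite{GKL,Zaker}. Bonnet et al.~\cite{BFKS} obtained fixed-parameter algorithms on several classes, and Aboulker et al.~\cite{ABKS} proved that testing $\Gamma\geq k$ is W[1]-hard in general. Agrawal et al.~\cite{ALPSV} showed that this test is fixed-parameter tractable on $K_{i,j}$-free graphs, and that testing $\partial\Gamma\ge k$ is fixed-parameter tractable on all graphs. The latter result rests on a structure theorem: a graph with small $\partial\Gamma$ has small degree once the edges of a few bicliques are removed. To our knowledge, no general structure theorem was available for $\Gamma$.

The structural study of first-fit goes back to Gy\'arf\'as and Lehel~\cite{GL}. Say that first-fit is \emph{$\chi$-bounded} on a class if $\Gamma$ is bounded there by a function of the clique number. This holds, for example, on interval graphs~\cite{Kierstead}. Kierstead, Penrice and Trotter~\cite{KPT} answered a question of Gy\'arf\'as and Lehel by proving it for graphs with no induced $P_5$, and they also treated some longer lists of forbidden induced subgraphs. Bosek, Krawczyk and Matecki~\cite{BKM} proved it for incomparability graphs of posets that exclude a fixed poset of width two. On the negative side there is a varied stock of examples. It includes forests, crowns, bipartite graphs with no induced $P_6$~\cite{GL}, and paths and cycles of half-graphs~\cite{ABKS}. This suggests two questions.

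\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Question 1:} Which hereditary classes have bounded Grundy number, and on which is first-fit $\chi$-bounded?

\textbf{Question 2:} Can this be decided from a finite list of forbidden induced subgraphs?}}
\medskip

The bound of $2^{k-1}$ vertices answers neither question. It says nothing about the shape of a witness, and it lets us test only one value of $k$ at a time. In this paper we answer both.

\subsection{Our Results, Methods and Overview}

We first describe the unavoidable graphs. For a strictly decreasing sequence $x$, let $c(x)$ be its last entry.

\begin{definition}\label{def:layers}
A \emph{profile} is a finite or infinite sequence $h=(h_1,h_2,\dots)$ of positive integers with $h_1=1$ and $h_{i+1}\le h_i+1$. An index $i$ is a \emph{floor} if $h_j\ge h_i$ for all $j\ge i$. Given $k$, \emph{layer $i$} consists of the vertices $(i,x)$, where $x$ is a strictly decreasing sequence of length $h_i$ over $[k]=\{1,\dots,k\}$. The \emph{color} of $v=(i,x)$ is $c(v)=c(x)$.

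An \emph{$(a,b)$-link} from layer $i$ to layer $j$ joins $(i,x)$ to $(j,y)$ by an edge exactly when
\[
(x_1,\dots,x_a)=(y_1,\dots,y_a)\qquad\text{and}\qquad c(x)>y_b .
\]
The \emph{plain} link has $a=h_j-1$ and $b=h_j$.
\end{definition}

One may think of $x$ as a stack: a plain link pops some entries and pushes a smaller color. If nothing is popped, the link is a star forest. Otherwise it is a disjoint union of blown-up half-graphs.

\begin{definition}\label{def:pattern}
A \emph{pattern} is a sequence of graphs $\Pi_1,\Pi_2,\dots$ of one of three kinds. In $\Pi_k$ all entries come from $[k]$.
\begin{enumerate}
\item \textbf{Path.} For an infinite profile $h$, the graph $P_k(h)$ consists of layers $1,\dots,k$, with a plain link from each layer to the next. For a finite profile we define $P_k(h)$ in the same way, using all its layers.
\item \textbf{Cycle.} For a profile $h$ of length $n\geq 1$, the graph $C_k(h)$ is $P_k(h)$ together with a plain link from layer $n$ to layer $1$.
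\item \textbf{Spiral.} Let $h$ be an infinite profile with $h_{i+p}=h_i+d$ for all $i$, where $p\ge1$ and $d\ge0$. Give each $i$ a \emph{mode} $\mu(i)=\mu(i+p)\in\{\none,\first,\last\}$, where $\mu(i)=\none$ unless $i+1$ is a floor. The graph $S_k(h,\mu)$ is $P_k(h)$ together with an $(h_{i+1}-1,b)$-link from layer $i$ to layer $j$ whenever $\mu(i)\ne\none$, $j>i+1$ and $j\equiv i+1\pmod p$. Here $b=h_{i+1}$ if $\mu(i)=\first$, and $b=h_j$ if $\mu(i)=\last$.
\end{enumerate}
A class \emph{contains} the pattern if it contains every $\Pi_k$.
\end{definition}

Each $\Pi_k$ is an induced subgraph of $\Pi_{k+1}$. The familiar examples are the simplest patterns. The graph $C_k(1)$ is the clique $K_k$, and $C_k(1,1)$ is the \emph{crown}, that is, $K_{k,k}$ minus a perfect matching. The graph $P_k(1,2,3,\dots)$ is a forest. The profiles $(1,1,1,\dots)$ give the paths and cycles of half-graphs. The spiral with $h_i=i$, $p=2$ and $\mu\equiv\first$ joins each node of a forest to all its ancestors at odd distance; it is bipartite and has no induced $P_6$.

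\begin{theorem}[Structure theorem]\label{thm:main}
A hereditary class has unbounded Grundy number if and only if it contains a pattern. In particular, for every $k$ there is an $N$ such that every graph with $\Gamma\ge N$ has an induced copy of $\Pi_k$ for some pattern $\Pi$; and conversely $\Gamma(\Pi_k)\ge k$.
\end{theorem}

This also settles the second half of Question 1.

\begin{theorem}\label{thm:triangle}
For every $k$ there is an $N$ such that every graph with $\Gamma\ge N$ has a $K_k$ or a triangle-free $3$-colorable induced subgraph with $\Gamma\ge k$. Hence the following are equivalent for a hereditary class $\cC$:
\begin{enumerate}
\item[(i)] first-fit is $\chi$-bounded on $\cC$;
\item[(ii)] $\Gamma$ is bounded on $\cC$ by a function of the chromatic number;
\item[(iii)] $\Gamma$ is bounded on the triangle-free $3$-colorable members of $\cC$;
\item[(iv)] $\cC$ contains no triangle-free pattern.
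\end{enumerate}
\end{theorem}

The chromatic number behaves differently. There are $K_4$-free graphs of arbitrarily large chromatic number whose triangle-free induced subgraphs are all $4$-colorable~\cite{CHMS}.

As an illustration, a connected triangle-free graph with no induced $P_5$ is a bipartite chain graph or a blow-up of $C_5$ (see~\cite{Sumner}), and so has $\Gamma\le3$. Thus the $P_5$ theorem of~\cite{KPT} is a special case of Theorem~\ref{thm:triangle}. Our next result answers Question 2.

\begin{theorem}\label{thm:decide}
There is an algorithm that, given a finite set $\cF$ of graphs, computes the supremum (possibly infinite) of $\Gamma$ over the graphs with no induced subgraph in $\cF$. It also decides whether first-fit is $\chi$-bounded on these graphs.
\end{theorem}

Finally, we compare the two greedy rules. The \emph{half-graphs} are the graphs $P_k(1,1)$.

\begin{theorem}\label{thm:last}
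\textup{(a)} A hereditary class has unbounded partial Grundy number if and only if it contains all cliques, all crowns, all half-graphs or all star forests.

\textup{(b)} There is no finite list of hereditary classes of unbounded Grundy number such that every hereditary class of unbounded Grundy number contains one of them.
\end{theorem}

Our proofs use compactness and give no explicit bound on $N$ or on the running time in Theorem~\ref{thm:decide}. We also do not claim that the list of patterns is irredundant.

\paragraph{Overview.}
We unfold a Grundy coloring into a tree, as in the Grundy witnesses of~\cite{Zaker,ALPSV}. The nodes of this tree are decreasing sequences of colors. By Ramsey's theorem we may assume that the adjacency of two nodes depends only on how their sequences interleave. This step is the standard method of indiscernibles~\cite{EM}, and it still allows very complicated edges between different branches.

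Our key lemma removes this complexity. Unless we already see cliques, crowns or paths of half-graphs, adjacency between two given depths, with a given branching depth, is decided by a \emph{single comparison} of colors. Every extra edge can then serve as a parent--child edge of a new witness. We record these possibilities in a digraph on the depths, and look for a walk in it that has no shortcuts. A shortest directed cycle gives a cycle pattern, and long induced paths give a path pattern. If neither exists, we find a periodic walk of minimum period, and this gives a spiral.

\section{Preliminaries}

Graphs in a class are finite and simple. A class is \emph{hereditary} if it is closed under isomorphism and induced subgraphs. A map $\phi$ from one graph to another is \emph{faithful} if $u,v$ are adjacent exactly when $\phi(u),\phi(v)$ are. A faithful map need not be injective, but it can identify only vertices with the same neighborhood. We use the finite and infinite forms of Ramsey's theorem.

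In a proper coloring with colors $1,\dots,k$, a \emph{dominator} is a vertex with a neighbor of every smaller color. The number $\partial\Gamma(G)$ is the largest $k$ for which some such coloring has a dominator of every color. The number $\Gamma(G)$ is the largest $k$ for which, in addition, every vertex can be made a dominator; this is a \emph{Grundy coloring}. Neither number increases on passing to an induced subgraph (see~\cite{ALPSV}).

\begin{observation}\label{obs:large}
For every pattern $\Pi$ we have $\Gamma(\Pi_k)\ge k$.
\end{observation}
\begin{proof}
If a link joins $(i,x)$ to $(j,y)$, then $c(x)>y_b\ge c(y)$. So $c$ is a proper coloring. A plain link from layer $i$ to layer $j$ joins $(i,x)$ to $(j,(x_1,\dots,x_{h_j-1},z))$ for every $z<c(x)$. Thus $c$ is a Grundy coloring of $C_k(h)$. For paths and spirals, it is a Grundy coloring of the subgraph induced by the vertices $(i,x)$ with $c(x)\le k+1-i$.
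\end{proof}

\section{The Structure Theorem for First-Fit}\label{sec:main}

This section proves Theorem~\ref{thm:main}. Fix a hereditary class $\cC$ of unbounded Grundy number. By Observation~\ref{obs:large}, it suffices to show that $\cC$ contains a pattern. The statement about $N$ then follows by considering the class of graphs with no induced $\Pi_k$ for any pattern $\Pi$.

\subsection{Templates and Arcs}

In this section a \emph{string} is a nonempty, finite, strictly decreasing sequence of rationals. We write $|x|$ for the length of $x$, and $x\wedge y$ for the length of the longest common prefix of $x$ and $y$. The \emph{order type} of $(x,y)$ records the two lengths and the outcome of each comparison of $x_i$ with $y_j$. The pair is \emph{generic} if $x$ and $y$ share no entry outside their common prefix.

\begin{definition}
A \emph{template} is a graph $U$ on the set of all strings such that:
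\begin{enumerate}
\item[(U1)] whether $x$ and $y$ are adjacent depends only on the order type of $(x,y)$;
\item[(U2)] $x$ is adjacent to every string obtained by appending one entry to $x$;
\item[(U3)] strings with the same last entry are not adjacent.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:template}
There is a template $U$ such that every finite induced subgraph of $U$ has a faithful map to a graph in $\cC$ that sends strings with different last entries to different vertices.
\end{lemma}
\begin{proof}
Fix $n$, let $N$ be large, and take $G\in\cC$ with a Grundy coloring that uses at least $N$ colors. For a string $x$ over $[N]$, choose a vertex $\omega(x)$ of color $c(x)$ as follows. If $|x|=1$, take any such vertex. Otherwise take a neighbor of $\omega(x_1,\dots,x_{|x|-1})$.

Identify each $2n$-subset $B$ of $[N]$ with $[2n]$ in increasing order. Label $B$ by the set of pairs of strings over $B$ whose images under $\omega$ are adjacent. By Ramsey's theorem there is a homogeneous set of size $n^2+2n$. Let $A$ consist of its $n^2$ smallest elements. The entries of two strings over $A$ of length at most $n$ form an initial segment of some $2n$-subset of the homogeneous set. Hence the adjacency of their images is a function $f_n$ of their order type.

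There are countably many order types, so some subsequence of $(f_n)$ converges pointwise. Let the limit define $U$. Then (U1)--(U3) hold. A finite set of strings can be moved into $A$ by an order-preserving map of its entries, once $n$ is large. For large $n$ in the subsequence, composing this with $\omega$ gives the required map.
\end{proof}

Fix this $U$. To show that a finite graph belongs to $\cC$, it is enough to map it faithfully to $U$ with pairwise different last entries. Call a profile \emph{flat} if all its terms are $1$. For flat profiles the condition on last entries can be dropped.

\begin{observation}\label{obs:flat}
Let $h$ be a finite flat profile. Let $H_k$ be $C_k(h)$, or let it be $P_k(h)$ with $h$ of length at least $2$. If $H_{k+2}$ maps faithfully to $U$, then $H_k\in\cC$.
\end{observation}
\begin{proof}
The graph $H_{k+2}$ maps faithfully to a member of $\cC$. Rename its colors $0,\dots,k+1$. It suffices to show that distinct vertices $(i,x),(j,y)$ with $x,y\in[k]$ have different neighborhoods. For cycles, layer indices are read cyclically. If $i\ne j$, one of the two layers, say $i$, has an outgoing link, and $(i+1,0)$ distinguishes the vertices. If $i=j$ and $x>y$, then $(i+1,y)$ or $(i-1,x)$ exists and distinguishes them.
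\end{proof}

Call $U$ \emph{tame} if, for some $k$, none of $C_k(1)$, $C_k(1,1)$ and $P_k(1,1,1,\dots)$ maps faithfully to $U$. If $U$ is not tame, one of the three maps faithfully for every $k$, and $\cC$ contains that pattern by Observation~\ref{obs:flat}. From now on we assume that $U$ is tame.

\begin{definition}\label{def:arc}
Let $r,r'\ge1$, $0\le m\le r$ and $m<b\le r'$. There is an \emph{arc} $r\to r'$ with \emph{label} $(m,b)$ if, for all generic pairs with $|x|=r$, $|y|=r'$ and $x\wedge y=m$,
\[
x\text{ is adjacent to }y\iff c(x)>y_b .
\]
Let $D$ be the digraph of arcs on the positive integers.
\end{definition}

\begin{lemma}[Key lemma]\label{lem:key}
Let $x,y$ be an adjacent generic pair with $c(x)>c(y)$. Then there is an arc $|x|\to|y|$ with label $(x\wedge y,\,b)$ for some $b$.
\end{lemma}

We prove Lemma~\ref{lem:key} in Section~\ref{sec:key}, and first derive the theorem from it. By (U2), $D$ has all arcs $r\to r+1$. It has no loops, since adjacency is symmetric while $c(x)>y_b$ and $c(y)>x_b$ cannot both hold. An arc may have several labels. We fix one with the smallest $m$ and call it \emph{the} label of the arc.

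\subsection{From Walks to Layers}\label{sec:walk}

Let $r_1\to r_2\to\cdots$ be a finite or infinite walk in $D$. For $i\ge2$, let $(m_i,b_i)$ be the label of $r_{i-1}\to r_i$. Suppose we are also given $m_1$ with $0\le m_1<r_1$ and $m_1\le m_i$ for all $i$. Put
\[
\sigma_i=\{j\le i:\ m_j<m_l\text{ for all }l\text{ with }j<l\le i\},\qquad h_i=|\sigma_i| .
\]
The values $m_j$ increase along $\sigma_i$, and the least of them equals $m_1$. Also
\[
\sigma_{i+1}=\{j\in\sigma_i: m_j<m_{i+1}\}\cup\{i+1\},
\]
so $h$ is a profile. If $j\in\sigma_i$, then $\sigma_j=\sigma_i\cap[j]$. If $j$ immediately precedes $i$ in $\sigma_i$, then $j$ is the last index before $i$ with $m_j<m_i$. Hence $m_j<m_i\le m_{j+1}\le r_j$.

Fix $k$, a finite initial segment of the layers of $h$, and a linear order $\prec$ on these layers. Unless stated otherwise, $\prec$ is the natural order. Each vertex $v$ of layer $i$ \emph{owns} $r_i-m_i$ rationals in the open interval $(c(v),c(v)+1)$. No rational is owned twice. Among vertices of one color, those in $\prec$-later layers own larger rationals. Fix also a decreasing sequence $\pi$ of $m_1$ rationals above $k+1$.

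We define a string $\phi(v)$ of length $r_i$ for $v=(i,x)$. Its last $r_i-m_i$ entries are those owned by $v$, in decreasing order. If $h_i=1$, its first $m_i$ entries are $\pi$. Otherwise they are the first $m_i$ entries of $\phi(j,(x_1,\dots,x_{h_i-1}))$, where $j$ immediately precedes $i$ in $\sigma_i$.

Thus, if $\sigma_i=\{j_1<\dots<j_{h_i}\}$, then $\phi(i,x)$ is $\pi$ followed by $h_i$ nonempty \emph{pieces}. Piece $l$ starts at position $m_{j_l}+1$ and is an initial part of the entries owned by $(j_l,(x_1,\dots,x_l))$. By construction,
\begin{equation}\label{eq:tie}
\text{if $v$ owns $\xi$ and lies in a $\prec$-later layer than $u$, then}\quad c(\phi(u))>\xi\iff c(u)>c(v).
\end{equation}

\begin{lemma}\label{lem:meet}
Let $u=(i,x)$ and $w=(j,y)$ be distinct. Then $\phi(u),\phi(w)$ is a generic pair with different last entries. If $i<j$ and $M=\min(m_{i+1},\dots,m_j)$, then $\phi(u)\wedge\phi(w)\le M$. If moreover $M=m_{i+1}$, then:
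\begin{enumerate}
\item[(a)] $\phi(u)\wedge\phi(w)=M$ if and only if $x$ and $y$ agree in their first $h_{i+1}-1$ entries;
\item[(b)] piece $h_{i+1}$ of $\phi(w)$ starts at position $M+1$, and its owner lies in a layer after $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
An owned entry determines all entries before it, and the last entry of $\phi(v)$ is owned by $v$. This gives the first assertion.

Let $i<j$. The set $\sigma_i\cap\sigma_j=\{l\in\sigma_i:m_l<M\}$ is an initial segment of both $\sigma_i$ and $\sigma_j$. Let $a$ be its size. The next element of $\sigma_j$ is the last $l\in\{i+1,\dots,j\}$ with $m_l=M$. So piece $a+1$ of $\phi(w)$ starts at position $M+1$ and is owned in a layer after $i$. No such entry occurs in $\phi(u)$, and hence $\phi(u)\wedge\phi(w)\le M$.

Both strings have length at least $M$, since $M\le m_{i+1}\le r_i$. In both, the first $M$ positions meet exactly the first $a$ pieces, and these pieces start at the same positions. So the first $M$ entries coincide exactly when $x$ and $y$ agree in their first $a$ entries. Finally, $M=m_{i+1}$ gives $a=h_{i+1}-1$.
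\end{proof}

Call $(u,w)$ \emph{descending} if $c(\phi(u))>c(\phi(w))$. If a link joins $u$ to $w$, then $(u,w)$ is descending. So to prove that $\phi$ is faithful on a layered graph, we need only check the following for every descending pair $(u,w)$:
\begin{equation}\label{eq:goal}
\phi(u)\text{ is adjacent to }\phi(w)\iff\text{some link joins $u$ to $w$.}
\end{equation}
Let $u$ lie in layer $i$ and $w$ in layer $j$. By Lemma~\ref{lem:key} and the choice of labels,
\begin{equation}\label{eq:need}
\text{the left side of \eqref{eq:goal} implies that $r_i\to r_j$, with a label $(m,b)$ where $m\le\phi(u)\wedge\phi(w)$.}
\end{equation}

\begin{lemma}\label{lem:consec}
Suppose that $i\prec i+1$ or $h_{i+1}=h_i+1$. For descending pairs from layer $i$ to layer $i+1$, the images are adjacent exactly when the plain link joins the pair.
\end{lemma}
\begin{proof}
Let the pair be $u=(i,x)$, $w=(i+1,y)$. By \eqref{eq:need} and Lemma~\ref{lem:meet}, both conditions imply that $x$ and $y$ agree in their first $h_{i+1}-1$ entries. So assume this. Then $\phi(u)\wedge\phi(w)=m_{i+1}$, and the images are adjacent exactly when $c(\phi(u))$ exceeds entry $b_{i+1}$ of $\phi(w)$. That entry is owned by $w$. If $i\prec i+1$, the inequality is equivalent to $c(u)>c(w)$ by \eqref{eq:tie}. If $h_{i+1}=h_i+1$, then $y$ extends $x$, and both inequalities hold.
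\end{proof}

\subsection{Cycles and Paths}

\begin{lemma}\label{lem:cycle}
If a shortest directed cycle of $D$ has length $n$, then $\cC$ contains a cycle pattern with $n$ layers.
\end{lemma}
\begin{proof}
Let the cycle be $r_1\to\dots\to r_n\to r_1$, where $n\ge2$. There are no other arcs among its vertices. Let $(m_1,b_1)$ be the label of $r_n\to r_1$, and rotate the cycle so that $m_1\le m_i$ for all $i$. Let $h$ be the resulting profile, and fix $k$.

Suppose first that $h$ is not flat, so $h_{s+1}=h_s+1$ for some $s<n$. Use the order $s+1\prec\dots\prec n\prec1\prec\dots\prec s$. By \eqref{eq:need} and Lemma~\ref{lem:consec}, it remains to check \eqref{eq:goal} for a descending pair with $u$ in layer $n$ and $w$ in layer $1$. The string $\phi(w)$ is $\pi$ followed by the entries owned by $w$. If one of these occurred in $\phi(u)$, we would have $c(u)<c(w)$, and the pair would not be descending. So $\phi(u)\wedge\phi(w)=m_1$. By Definition~\ref{def:arc} and \eqref{eq:tie}, the images are adjacent exactly when $c(u)>c(w)$. This is the plain link, so $C_k(h)\in\cC$.

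If $h$ is flat, then all $m_i$ equal $m_1$. Change the last entry of each $\phi(v)$ to $c(v)$. Vertices of equal color now have nonadjacent images by (U3). For vertices $u,w$ in layers $i,j$ with $c(u)>c(w)$, the images form a generic pair with common prefix $\pi$. They are adjacent exactly when $r_i\to r_j$, by Lemma~\ref{lem:key} and Definition~\ref{def:arc}. So $C_k(h)$ maps faithfully to $U$ for all $k$, and Observation~\ref{obs:flat} applies.
\end{proof}

A directed path in $D$ is \emph{induced} if there are no other arcs among its vertices.

\begin{lemma}\label{lem:path}
If $D$ has an induced path on $n$ vertices, then there is a profile $h$ of length $n$ with $P_k(h)\in\cC$ for all $k$. If $D$ has arbitrarily long induced paths, then $\cC$ contains a path pattern.
\end{lemma}
\begin{proof}
Use the path as the walk, with $m_1=0$. Then \eqref{eq:goal} follows from \eqref{eq:need} and Lemma~\ref{lem:consec}. The finite profiles $h$ with $P_k(h)\in\cC$ for all $k$ are closed under prefixes, and there are finitely many of each length. So the second statement follows from K\H{o}nig's lemma.
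\end{proof}

\subsection{Spirals}

We may now assume that $D$ is acyclic and that its induced paths have bounded length. Since $r\to r+1$ for all $r$, every arc goes from a smaller to a larger integer. Any $s<t$ are joined by a directed path. A shortest one is induced, and so has bounded length.

A \emph{ladder of period $p$} is an infinite sequence $B_1,B_2,\dots$ of directed paths on $p$ vertices, called \emph{blocks}, with an arc from the last vertex of $B_t$ to the first vertex of $B_{t'}$ whenever $t<t'$.

\begin{lemma}
$D$ has a ladder.
\end{lemma}
\begin{proof}
For $s<t$, fix a shortest path $Q(s,t)$. Label each set $\{s<t<s'<t'\}$ by the set of pairs $(\alpha,\beta)$ for which there is an arc from vertex number $\alpha$ of $Q(s,t)$ to vertex number $\beta$ of $Q(s',t')$. There are finitely many such labels, so there is a homogeneous set $t_1<t_2<\cdots$.

Suppose its label is empty. Let $W$ be the set of vertices on the paths $Q(t_a,t_{a+1})$. Give $v\in W$ the index $a$ with $t_a\le v<t_{a+1}$. An arc inside $W$ raises the index by at most one. So a shortest path from $t_1$ to $t_a$ inside $W$ has at least $a-1$ arcs. It is induced in $D$, which is a contradiction for large $a$.

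Thus the label contains some $(\alpha,\beta)$. Let $s_a$ be vertex number $\beta$ of $Q(t_{4a},t_{4a+1})$, and let $e_a$ be vertex number $\alpha$ of $Q(t_{4a+2},t_{4a+3})$. Then $s_a<e_a$, and $e_a\to s_{a'}$ for $a<a'$. Infinitely many of the paths $Q(s_a,e_a)$ have the same length, and they form a ladder.
\end{proof}

Take a ladder of minimum period $p$. Write $r(t,\alpha)$ for the vertex at \emph{place} $\alpha\in[p]$ of $B_t$; here $\alpha+1$ is read modulo $p$. Any infinite subsequence of the blocks is again a ladder. By Ramsey's theorem, we may assume that the presence of an arc $r(t,\alpha)\to r(t',\beta)$ with $t\le t'$ depends only on $\alpha$, $\beta$ and whether $t=t'$.

\begin{lemma}\label{lem:next}
If $r(t,\alpha)\to r(t',\beta)$, then $\beta=\alpha+1$.
\end{lemma}
\begin{proof}
Otherwise we find a ladder of smaller period. If $t=t'$, the arc shortens every block. If $t<t'$ and $\beta\le\alpha$, then $(\alpha,\beta)\ne(p,1)$, and we keep only places $\beta,\dots,\alpha$ of every block. If $t<t'$ and $\beta\ge\alpha+2$, we form new blocks from places $1,\dots,\alpha$ of $B_{2a-1}$ followed by places $\beta,\dots,p$ of $B_{2a}$.
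\end{proof}

Call $\alpha$ \emph{long} if $r(t,\alpha)\to r(t',\alpha+1)$ for $t<t'$, and \emph{short} otherwise. The place $p$ is long. For short $\alpha$, let $m(t,\alpha)$ be the first coordinate of the label of $r(t,\alpha)\to r(t,\alpha+1)$. Passing to subsequences of blocks, we arrange the following, in this order.
\begin{enumerate}
\item[(L1)] For long $\alpha$ and $t<t'$, the label of $r(t,\alpha)\to r(t',\alpha+1)$ is $(m(t,\alpha),b(t,t',\alpha))$, with first coordinate independent of $t'$. Moreover, either $b(t,t',\alpha)$ is constant in $t'$ for every $t$, or it is strictly increasing in $t'$ for every $t$. We say that $\alpha$ has \emph{type} $\first$ or $\last$, respectively.
\item[(L2)] For each $\alpha$, the sequence $m(1,\alpha),m(2,\alpha),\dots$ is constant or strictly increasing. In the second case its terms are called \emph{growing}. Every growing term exceeds every constant term. The relative order of $m(t,1),\dots,m(t,p)$ does not depend on $t$.
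\item[(L3)] Let $t<t'$. Every growing $m(t',\beta)$ exceeds $r(t,p)$, and exceeds $b(t,t',\alpha)$ for all $\alpha$ of type $\first$. For $\alpha$ of type $\last$ we have $b(t,t',\alpha)>r(t'-1,p)$.
\end{enumerate}
For (L1), note that the first coordinate is at most $r(t,\alpha)$, and that every sequence of natural numbers has a constant or strictly increasing subsequence. For each retained block in turn, thin out the later blocks accordingly. Then use the pigeonhole principle to make the types independent of $t$. The same two facts give (L2), after discarding finitely many blocks. For (L3), choose the blocks one at a time; every sufficiently late block satisfies the requirements with respect to those already chosen.

\paragraph{The walk.}
Start at $r(1,1)$. From $r(t,\alpha)$ move to $r(t,\alpha+1)$ if $\alpha$ is short, and to $r(t+1,\alpha+1)$ if $\alpha$ is long. In both cases the label of the step has first coordinate $m(t,\alpha)$. Let $r_1$ be a vertex entered by a step whose first coordinate $m_1$ is smallest, and let $r_1,r_2,\dots$ be the rest of the walk. We apply Section~\ref{sec:walk} to it.

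Taking $p$ steps preserves the place and advances a fixed positive number of blocks. Recall that $m(t,\alpha)\le r(t,p)$. By (L2) and (L3), the comparison of $m(t,\alpha)$ with $m(t',\beta)$ therefore depends only on $\alpha$, $\beta$ and the sign of $t-t'$. Hence
\begin{equation}\label{eq:shift}
m_{i+p}\ge m_i,\qquad\text{and}\qquad m_i<m_j\iff m_{i+p}<m_{j+p}.
\end{equation}
So the elements of $\sigma_{i+p}$ above $p$ are exactly the $j+p$ with $j\in\sigma_i$. Also $m_{p+1}\le m_l$ for all $l>p$, so $\sigma_{i+p}\cap[p]$ does not depend on $i$. If $d$ is the size of this set, then $h_{i+p}=h_i+d$.

If $r_i$ is at a long place $\alpha$ and $m_l\ge m_{i+1}$ for all $l>i$, let $\mu(i)$ be the type of $\alpha$. In that case $\sigma_{i+1}\setminus\{i+1\}\subseteq\sigma_l$ for all $l>i$, so $i+1$ is a floor. In all other cases let $\mu(i)=\none$. By \eqref{eq:shift}, $\mu(i+p)=\mu(i)$. Thus $(h,\mu)$ defines a spiral.

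\begin{lemma}\label{lem:spiral}
$S_k(h,\mu)\in\cC$ for every $k$.
\end{lemma}
\begin{proof}
We check \eqref{eq:goal} for a descending pair $u=(i,x)$, $w=(j,y)$. Lemma~\ref{lem:consec} handles $j=i+1$. Let $j\neq i+1$. By \eqref{eq:need} and Lemma~\ref{lem:next}, both sides are false unless $j>i+1$, $j\equiv i+1\pmod p$, and $r_i$ is at a long place $\alpha$. So assume this, and write $r_i=r(t,\alpha)$ and $r_j=r(t',\alpha+1)$. The arc $r_i\to r_j$ has label $(m_{i+1},b)$, where $b=b(t,t',\alpha)$.

Suppose $\mu(i)=\none$. Then $m_l<m_{i+1}$ for some $l>i$, and by \eqref{eq:shift} we may take $l\le i+p<j$. Lemma~\ref{lem:meet} gives $\phi(u)\wedge\phi(w)<m_{i+1}$. By \eqref{eq:need} the images are not adjacent, as required.

Otherwise $M=m_{i+1}$ in Lemma~\ref{lem:meet}. Both sides of \eqref{eq:goal} then imply that $x$ and $y$ agree in their first $h_{i+1}-1$ entries, so assume this. The images are adjacent exactly when $c(\phi(u))$ exceeds entry $b$ of $\phi(w)$. It remains to find the piece that contains this entry.

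If $\mu(i)=\last$, then $b>r(t'-1,p)\ge r_{j-1}\ge m_j$ by (L3). So the entry is owned by $w$. By \eqref{eq:tie}, the images are adjacent exactly when $c(x)>y_{h_j}$.

If $\mu(i)=\first$, we claim that the entry lies in piece $h_{i+1}$. This piece starts at position $M+1\le b$, so the claim holds if it is the last piece. If it is not, then $m_j>M$. Both numbers are terms of $m(\cdot,\alpha)$, so $M$ is growing. The piece ends at position $m_l>M$ for some $l\ge i+2$. By (L2), $m_l$ is growing. It belongs to a step that leaves a block after $B_t$, so $m_l>b$ by (L3). This proves the claim. By Lemma~\ref{lem:meet}(b) and \eqref{eq:tie}, the images are adjacent exactly when $c(x)>y_{h_{i+1}}$.
\end{proof}

Lemmas~\ref{lem:cycle}, \ref{lem:path} and~\ref{lem:spiral} prove Theorem~\ref{thm:main}, given the key lemma.

\subsection{One Comparison Suffices: Proof of Lemma~\ref{lem:key}}\label{sec:key}

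Every countable linear order embeds in $\Q$. So we may specify a countable family of strings just by saying how their entries are ordered. We use families indexed by one or two rational parameters. Such a family is \emph{uniform} if the adjacency of two members depends only on the relative order of their parameters, whenever these are all distinct.

\begin{lemma}\label{lem:forbid}
A tame template has neither of the following.
\begin{enumerate}
\item[(A)] Uniform families $x(s)$ and $y(s)$, such that $x(s)$ is adjacent to $y(s')$ exactly when $s\ne s'$.
\item[(B)] Uniform families $x(z)$ and $y(\alpha,\beta)$, for $\alpha<\beta$, such that for $z\notin\{\alpha,\beta\}$ the string $x(z)$ is adjacent to $y(\alpha,\beta)$ exactly when $\alpha<z<\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two members of one family, with all parameters distinct, are never adjacent. Otherwise uniformity gives an infinite clique. This is clear for one parameter. Two intervals with distinct endpoints are disjoint, crossing or nested, and each of these relations holds pairwise in some infinite family of intervals.

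So (A) gives a faithful image of every crown. For (B), give the vertex $(i,a)$ of $P_k(1,1,1,\dots)$ the position $z=i+a/(k+1)$. Vertices in layers of opposite parity are adjacent exactly when their positions differ by less than $1$. Put $\rho=1-1/(3k+3)$. Map a vertex in an odd layer to $x(z)$, and a vertex in an even layer to $y(z-\rho,z+\rho)$. All parameters are distinct, and the map is faithful. Both conclusions contradict tameness.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $r=|x|$, $r'=|y|$ and $m=x\wedge y$. Since $c(x)>c(y)$, we have $m<r'$. If $m=r$, there is only one order type to consider, and $(m,r')$ is a label. So let $m<r$.

Consider generic pairs with lengths $r,r'$ and common prefix of length $m$. List the entries outside the prefix in decreasing order, writing $X$ for an entry of the first string and $Y$ for an entry of the second. This encodes the order type as a word with $r-m$ letters $X$ and $r'-m$ letters $Y$. Call the word \emph{red} if such pairs are adjacent. Some red word ends in $Y$. Among these, choose one with the fewest trailing letters $Y$, and write it as $uXYY^e$ with $e\ge0$. We will show that
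\begin{equation}\label{eq:red}
\text{a word is red if and only if it ends in }Y^{e+1}.
\end{equation}
This says precisely that $(m,r'-e)$ is a label. All families below are uniform by (U1).

\medskip\noindent\textbf{Step 1.} \emph{For every rearrangement $v$ of $u$, the word $vXYY^e$ is red and $vYXY^e$ is not.}

First let $v=u$. If $e\ge1$, then $uYXY^e$ is not red, by the choice of $e$. If $e=0$ and both $uXY$ and $uYX$ are red, fix all entries except the two last ones, and let these be the parameters. By (U3) we obtain (A).

Now suppose that the statement holds for $v$, and let $v'$ arise from $v$ by swapping two neighboring, different letters. Define families $x(s,t)$ and $y(s,t)$ as follows. The parameter $s$ gives the entry involved in this swap. The parameter $t$ gives the entry involved in the displayed pair $XY$. All other entries are fixed. Reversing the sign of $s$ if necessary, the word of the pair $x(s,t)$, $y(s',t')$ is given by this table.
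\[
\begin{array}{c|cc}
 & t>t' & t<t'\\\hline
s>s' & vXYY^e\ \text{(red)} & vYXY^e\ \text{(not red)}\\
s<s' & v'XYY^e & v'YXY^e
\end{array}
\]
If $v'YXY^e$ were red, then $e=0$, and the families $x(s,s)$, $y(s,s)$ would form (A), again by (U3). So it is not red. If $v'XYY^e$ were not red either, adjacency would hold exactly when $s>s'$ and $t>t'$. Then $x(-z,z)$ and $y(-\beta,\alpha)$ would form (B). So the statement holds for $v'$. Every rearrangement is reached by such swaps.

\medskip\noindent\textbf{Step 2.} \emph{Every word that ends in $Y^{e+1}$ is red.}

Write the word as $wXY^jYY^e$. The case $j=0$ is Step 1, so let $j\ge1$. By Step 1, $wY^jXYY^e$ is red and $wY^jYXY^e$ is not. Let $x(z)$ have last entry $z$. In $y(\alpha,\beta)$, let the entries of $Y^j$ lie at $\beta$, as a consecutive run with no other entry between them, and let the next entry be $\alpha$. Fix all other entries. If $wXY^jYY^e$ were not red, these families would form (B).

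\medskip\noindent\textbf{Step 3.} \emph{No word that ends in $X$ is red.}

By Step 2, $X^{r-m}Y^{r'-m}$ is red. If some red word ended in $X$, then Steps 1 and 2 with the letters exchanged would show that $Y^{r'-m}X^{r-m}$ is red. Let $x(s)$ and $y(s)$ extend one fixed prefix of length $m$ and have the same last entry. Let their entries outside the prefix all lie above those of $x(s')$ and $y(s')$ whenever $s>s'$. By (U3) these families form (A), a contradiction.

\medskip
Finally, a word with between $1$ and $e$ trailing letters $Y$ is not red, by the choice of $e$. This proves \eqref{eq:red}.
\end{proof}

\section{Deciding Whether First-Fit Is Bounded}

\subsection{Reduction to Triangle-Free Graphs: Proof of Theorem~\ref{thm:triangle}}

We show that every pattern either has $K_k\subseteq\Pi_k$ for all $k$, or consists of triangle-free $3$-colorable graphs.

Path patterns, and spirals with $\mu\equiv\none$, are bipartite. The cycle pattern with one layer consists of cliques. Consider a spiral with $p=1$ and $\mu\not\equiv\none$, so that $d\in\{0,1\}$. If $d=0$, the vertices $(i,(k+1-i))$ for $i\in[k]$ form a clique. If $d=1$, the vertices $(i,(k,k-1,\dots,k+1-i))$ do.

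The remaining patterns are cycles with $p\ge2$ layers and spirals with $p\ge2$. Orient each edge from the larger color to the smaller. This orientation is acyclic, and every edge raises the layer by $1$ modulo $p$. So the graph has a homomorphism to an edge (if $p=2$) or to a cycle of length $p$, and is $3$-colorable. A triangle would need $p=3$ and would be a directed cycle, which is impossible.

The first statement now follows from Theorem~\ref{thm:main}. The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate. A triangle-free pattern is $3$-colorable, so (iii) implies (iv) by Observation~\ref{obs:large}. If (i) fails, then for some $q$ the $K_q$-free members of $\cC$ have unbounded Grundy number. They contain a pattern, which must be triangle-free. So (iv) fails. \qed

\subsection{The Algorithm: Proof of Theorem~\ref{thm:decide}}

Let $\cC$ be the class of graphs with no induced subgraph in $\cF$, and let $f\geq 2$ bound the number of vertices of the graphs in $\cF$. Cycle and spiral patterns have finite descriptions, which can be enumerated. We show that they suffice for $\cC$, and that each can be tested.

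\begin{lemma}\label{lem:periodic}
If $\cC$ contains a path pattern, then it contains a spiral with $\mu\equiv\none$.
\end{lemma}
\begin{proof}
Let $h$ be the profile of the path pattern, and let $P(h)$ be the union of the graphs $P_k(h)$. Call a connected graph \emph{recurrent} if, for every $t$, it has an induced copy in $P(h)$ that uses only layers from $t$ on. Copies separated by an unused layer have no edges between them. So every disjoint union of recurrent graphs is in $\cC$. Choose $t_0$ so that every connected induced subgraph with at most $f$ vertices, in layers from $t_0$ on, is recurrent.

An infinite profile has infinitely many floors. At a floor $t$, the vector $(h_{t+j}-h_t)_{0\le j<f}$ has entries between $0$ and $f$. So two floors $t'>t\ge t_0$ have the same vector. Put $p=t'-t$ and $d=h_{t'}-h_t\ge0$. Define $h'_i=h_{t+i-1}-h_t+1$ for $i\le p$, and $h'_{i+p}=h'_i+d$. As the vectors agree, the first formula remains valid for all $i\le p+f$. Hence $h'$ is a profile. Up to an additive constant, any $f$ consecutive terms of $h'$ occur as consecutive terms of $h$ from index $t$ on.

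Let $H$ be a connected induced subgraph of $P(h')$ with at most $f$ vertices. It lies in $f$ consecutive layers. Let $g$ be the least value of $h'$ on them. The ends of each edge of $H$ agree in their first $g-1$ entries, so all vertices of $H$ do. Replace this common prefix by a common prefix of the appropriate length, with large entries. This gives a copy of $H$ in the corresponding layers of $P(h)$, so $H$ is recurrent. Therefore every induced subgraph of $P(h')$ with at most $f$ vertices is in $\cC$, and $P(h')$ has no induced subgraph in $\cF$.
\end{proof}

\begin{lemma}\label{lem:test}
Given a cycle or spiral pattern, one can decide whether $\cC$ contains it.
\end{lemma}
\begin{proof}
We compute $K$ such that any set $Z$ of at most $f$ vertices of any $\Pi_k$ induces a graph that also occurs in $\Pi_K$. It then suffices to test $\Pi_K$. If $Z$ lies in the first $n$ layers, it uses at most $fn$ entries, since $h_i\le i$. Renumbering them shows that $K=fn$ works. This settles cycle patterns. For a spiral we show that $Z$ can be moved into the first $p(f^2+3f)$ layers.

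For $t\ge0$, \emph{period $t$} consists of the layers $tp+1,\dots,(t+1)p$ and the sequence positions $td+1,\dots,(t+1)d$. For each $(i,x)\in Z$, mark the periods that contain layer $i$, layer $i+1$ and position $h_{i+1}$. For each two vertices of $Z$, mark the period that contains the first position at which their sequences have different entries, if there is one. At most $f^2+3f$ periods are marked. So if $Z$ is not yet in the required layers, some unmarked period $t$ precedes a vertex of $Z$.

Call a vertex of $Z$ \emph{early} or \emph{late} according to whether its layer is before or after period $t$. The sequence of a late vertex has length greater than $(t+1)d$. Move each late vertex $p$ layers back, and delete its entries in the positions of period $t$. Distinct vertices stay distinct, because no first difference is deleted.

Adjacency between early vertices is unchanged. Between late vertices, an $(a,b)$-link has $a\ge(t+1)d$ and becomes an $(a-d,b-d)$-link. The compared entries survive, and so does any first difference. So adjacency is unchanged here too.

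Let $(i,x)$ be early and $(j,y)$ late. Layer $i+1$ precedes period $t$, so $j-p>i+1$. Thus layer $i$ is linked to layer $j$ exactly when it is linked to layer $j-p$. If it is, then $i+1$ is a floor, so $h_{i+1}\le h_{tp+1}=td+1$. The first $h_{i+1}-1$ entries of $y$ therefore stay in place. So does entry $h_{i+1}$, by the marking, and the last entry stays last. Again adjacency is unchanged. We repeat this operation until $Z$ lies in the required layers.
\end{proof}

\paragraph{Description of the algorithm.}
For $k=1,2,\dots$, do the following.
\begin{enumerate}
\item If no graph in $\cC$ with at most $2^{k-1}$ vertices has $\Gamma\ge k$, output $k-1$ and stop.
\item Test the $k$th cycle or spiral pattern by Lemma~\ref{lem:test}. If $\cC$ contains it, output $\infty$ and stop.
\end{enumerate}
The first output is correct by the bound on witnesses~\cite{GKL,Zaker} stated in the introduction. The second is correct by Observation~\ref{obs:large}. If $\Gamma$ is bounded on $\cC$, Step 1 eventually applies. If it is not, Step 2 eventually applies, by Theorem~\ref{thm:main} and Lemma~\ref{lem:periodic}.

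By Theorem~\ref{thm:triangle}, first-fit is $\chi$-bounded on $\cC$ exactly when the output for $\cF\cup\{K_3\}$ is finite. \qed

\section{Last-Fit versus First-Fit: Proof of Theorem~\ref{thm:last}}

\paragraph{Part (a).}
The graphs $C_k(1)$, $C_k(1,1)$, $P_k(1,1)$ and $P_k(1,2)$ have $\partial\Gamma\ge k$, since under the coloring $c$ every vertex of layer $1$ is a dominator. The induced subgraphs of the graphs $P_k(1,2)$ are exactly the star forests.

Conversely, let $\cC$ be hereditary with unbounded $\partial\Gamma$. Repeat the proof of Lemma~\ref{lem:template} for strings of length at most two. Let $\omega(x_1)$ be a dominator of color $x_1$, and let $\omega(x_1,x_2)$ be a neighbor of it of color $x_2$. We obtain a graph $U$ on these strings that satisfies (U1), (U3), and (U2) for $|x|=1$.

If $U$ is not tame, Observation~\ref{obs:flat} gives all cliques, all crowns or all half-graphs. Suppose that $U$ is tame. The proofs of Lemmas~\ref{lem:key}, \ref{lem:cycle} and~\ref{lem:path} use only strings of the lengths under consideration, so they apply to the digraph $D$ on $\{1,2\}$. This digraph has the arc $1\to2$, so it is an induced path or a directed $2$-cycle. Hence $\cC$ contains, for all $k$, the graphs of one of the four families $P_k(1,1)$, $P_k(1,2)$, $C_k(1,1)$ and $C_k(1,2)$. In $C_{k+1}(1,2)$, the vertices $(2,(k+1,y))$ and $(1,(z))$ with $y,z\in[k]$ induce $P_k(1,1)$. This proves (a).

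\paragraph{Part (b).}
Aboulker et al.~\cite{ABKS} showed that short paths of half-graphs have bounded Grundy number. We include a proof for completeness.

\begin{lemma}\label{lem:short}
If $h$ is the flat profile of length $\ell$, then $\Gamma(P_k(h))\le\ell^2$.
\end{lemma}
\begin{proof}
For a class $A$ of a Grundy coloring, let $i(A)$ be the first layer that it meets. Let $j(A)$ be the largest $j$ such that $A$ meets all layers $i(A),\dots,j$. Suppose that $A$ has a smaller color than $B$ and that $i(A)=i(B)=i$. We show that $j(A)>j(B)$, so that the pairs $(i(A),j(A))$ are all distinct.

We claim that for $i\le l\le j(B)$, no vertex of $B$ in layer $l$ has a neighbor in $A$ in layer $l-1$. This is clear for $l=i$. If it holds for $l$, then a vertex $(l,x)\in B$ must have a neighbor $(l+1,y)\in A$, where $y<x$. For any $(l,x')\in A$ and $(l+1,y')\in B$, the independence of $A$ and $B$ gives $x'\le y<x\le y'$. So these two vertices are not adjacent, and the claim holds for $l+1$. Along the way we have seen that $A$ meets all layers $i,\dots,j(B)+1$.
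\end{proof}

For $n\ge3$, let $\cC_n$ consist of the induced subgraphs of the flat cycle pattern with $n$ layers. Each $\cC_n$ has unbounded Grundy number. If a finite list existed, some class $\mathcal D$ on it would lie in infinitely many $\cC_n$. Fix one such $n$.

Two edges of the same link of a flat pattern never form an induced matching. So graphs in $\cC_n$ have no induced matching with $n+1$ edges, and hence no induced path on $3n+2$ vertices. Thus a connected $G\in\mathcal D$ has diameter at most $3n$. The graph $G$ also lies in $\cC_{n'}$ for some $n'>|V(G)|$. There it misses a layer, so it is an induced subgraph of a flat path. By the bound on the diameter, it lies within $3n+1$ consecutive layers. Lemma~\ref{lem:short} gives $\Gamma(G)\le(3n+1)^2$. So $\mathcal D$ has bounded Grundy number, a contradiction. \qed

\end{document}
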